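\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\St}{\mathrm{St}}

\title{Multivariate Juggling and Detailed Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the product formula of Ayyer, Bouttier, Corteel and
Nunzi for the stationary distribution of the multivariate juggling Markov
chain. We show that one step of the chain is a left-to-right pass of random
swaps of adjacent letters, and that each swap satisfies detailed balance. The
same observation yields the product formulas for juggling with unbounded
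heights, with a fluctuating number of balls, and with several species of balls.
\end{abstract}

\maketitle

\section{Introduction}

A juggler who catches at most one ball per beat can be described by the list of
future beats at which a ball is due to land. Periodic patterns in this setting
were counted by Buhler, Eisenbud, Graham and Wright \cite{BEGW}. Warrington
\cite{Warrington} let the juggler choose each throw uniformly at random, and
found that the stationary probabilities of the resulting Markov chain are
products with one factor per ball. Similar formulas for geometrically
distributed throws were obtained by Leskel\"a and Varpanen \cite{LV} and by
Engstr\"om, Leskel\"a and Varpanen \cite{ELV}. Ayyer, Bouttier, Corteel and
Nunzi then allowed an arbitrary law for the rank of the chosen landing time
among the free ones. The product formula for this \emph{Multivariate Juggling
Markov Chain} (MJMC) is the main result of their paper
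\cite[Theorem 2.5]{ABCN}.

We know of three proofs of that result. The first \cite[Section 2.3]{ABCN}
translates the chain to integer partitions, lists the predecessors of a
partition, and adds up their contributions by a telescoping sum of products.
The second \cite[Section 2.4]{ABCN} lifts the chain to set partitions, solves
the lifted chain, and sums over the fibres. The third is the two-species case
of an argument of Ayyer, Bouttier, Corteel, Linusson and Nunzi
\cite[Section 2.2]{ABCLN}, in which the balls carry labels that allow the last
throw to be recovered. The MJMC is not reversible in general, and all three
proofs work out every way in which a state can be entered in one full step.

In this paper, we observe that the MJMC is a \emph{product} of reversible
chains, each of which can only swap two given adjacent letters. In other words,
random juggling is a systematic scan of the Metropolis algorithm. Stationarity
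then comes down to comparing the weights of two words that differ by one swap,
and these weights differ in a single factor. There are no predecessors to
enumerate, no sum of weights to evaluate, and no change of state space. The
formula need not even be known in advance, since it can be read off from the
swaps.

The tool is classical. The acceptance rule goes back to \cite{Metropolis}, and
scans by adjacent transpositions with a constant acceptance probability were
studied by Diaconis and Ram \cite{DR}; see also Bufetov \cite{Bufetov} for
their relation to particle systems. The closest precedents in juggling concern
chains that run backwards. Knutson \cite[Section 5]{Knutson} breaks a step of
his one-parameter chain into single coin flips, using extra states with a
marked position. Ayyer and Linusson \cite[Section 4]{AL} define a
multiparameter version by successive coin flips, and solve it by an inductive
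verification of the master equation. To our knowledge, the factorization of the
MJMC into reversible moves, and its use to obtain the stationary distribution,
have not appeared before.

The plan is the following. Section~\ref{sec:finite} treats the MJMC: we define
it in Section~\ref{subsec:def}, state the product formula in
Section~\ref{subsec:stat}, and prove it in Section~\ref{subsec:swaps}.
Section~\ref{sec:ext}, which is not needed for that proof, applies the method
to other models from \cite{ABCN,ABCLN}. Section~\ref{sec:conclusion} contains
some final comments.

\section{The finite Multivariate Juggling Markov Chain}
\label{sec:finite}

\subsection{Definition}
\label{subsec:def}

We keep the notation of \cite{ABCN}. Fix integers $h\geq 1$ and
$0\leq k\leq h$, and put $\ell=h-k$. A state is a word with $\ell$ letters
$\bullet$, called \emph{balls}, and $k$ letters $\circ$, called \emph{holes}.
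The set of states is $\St_{h,k}$. A ball in position $s$ is due to land in $s$
beats. We write $T_i$ for the operation that turns the $(i+1)$-th hole of a
word, counted from the left, into a ball.

\begin{Def}
  \label{Def:MJMC}
  Let $(x_0,\ldots,x_k)$ be a probability vector. From the state
  $A=a_1\cdots a_h$, the \emph{MJMC} moves
  \begin{itemize}
  \item to $a_2\cdots a_h\circ$, if $a_1=\circ$;
  \item to $T_i(a_2\cdots a_h\circ)$ with probability $x_i$, for
    $0\leq i\leq k$, if $a_1=\bullet$.
  \end{itemize}
  Its transition matrix is denoted by $P$.
\end{Def}

Uniqueness of the stationary distribution is obtained in the usual way, by
always making the lowest throw.

\begin{prop}
  \label{prop:unique}
  If $x_0>0$, the MJMC has exactly one stationary distribution.
\end{prop}

\begin{proof}
  With probability at least $x_0$, a step sends $\bullet^m{\circ}V$ to
  $\bullet^mV\circ$, that is, it moves the leftmost hole to the right end.
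  After $k$ such steps the state is $\bullet^\ell\circ^k$. A finite chain in
  which some state is accessible from all states has exactly one stationary
  distribution.
\end{proof}

\subsection{Stationary distribution}
\label{subsec:stat}

Let $y_j=x_j+\cdots+x_k$, so that $1=y_0\geq y_1\geq\cdots\geq y_k=x_k$. For a
word $B=b_1\cdots b_h$, let $E_i(B)$ be the number of holes to the left of
position $i$, and define the weight
\begin{equation}
  \label{eq:w}
  w(B)=\prod_{i:\,b_i=\bullet} y_{E_i(B)}.
\end{equation}

\begin{thm}[Ayyer, Bouttier, Corteel and Nunzi]
  \label{thm:main}
  For $x_0>0$, the unique stationary distribution of the MJMC is
  \begin{equation}
    \pi(B)=\frac{w(B)}{Z_{h,k}}
    =\frac{1}{Z_{h,k}}\prod_{i:\,b_i=\bullet}
    \left(x_{E_i(B)}+\cdots+x_k\right),
  \end{equation}
  where $Z_{h,k}$ is the total weight of $\St_{h,k}$.
\end{thm}

The numbers $E_i(B)$ attached to the balls form an arbitrary weakly increasing
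sequence in $\{0,\ldots,k\}$, and they determine $B$. Hence $Z_{h,k}$ is the
complete homogeneous symmetric polynomial of degree $\ell$ in
$y_0,\ldots,y_k$. In particular $Z_{h,k}\geq y_0^\ell=1$.

\subsection{Reformulation of the MJMC in terms of adjacent swaps}
\label{subsec:swaps}

For $0\leq j<k$, let $q_j=y_{j+1}/y_j$, with $q_j=0$ if $y_j=0$. In all cases
$q_j\in[0,1]$ and $y_{j+1}=q_jy_j$.

\begin{Def}
  \label{Def:swap}
  For $1\leq s<h$, the random move $M_s$ swaps the letters in positions $s$ and
  $s+1$, with one exception: a word $U{\bullet}{\circ}V$, where $U$ has length
  $s-1$ and contains $j$ holes, becomes $U{\circ}{\bullet}V$ only with
  probability $q_j$. Otherwise the swap is \emph{refused} and the word is
  unchanged. We also write $M_s$ for the transition matrix of this move on
  $\St_{h,k}$.
\end{Def}

\begin{lem}
  \label{lem:balance}
  Each $M_s$ is in detailed balance with $w$, and therefore $wM_s=w$.
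\end{lem}

\begin{proof}
  The only transitions between distinct words are between $U{\bullet}{\circ}V$
  and $U{\circ}{\bullet}V$. The weights of these words differ only in the
  factor of the displayed ball, which is $y_j$ in the first and
  $y_{j+1}=q_jy_j$ in the second. Thus
  \begin{equation*}
    w(U{\bullet}{\circ}V)\cdot q_j=w(U{\circ}{\bullet}V)\cdot 1. \qedhere
  \end{equation*}
\end{proof}

\begin{lem}
  \label{lem:scan}
  We have $P=M_1M_2\cdots M_{h-1}$.
\end{lem}

\begin{proof}
  Apply $M_1,M_2,\ldots,M_{h-1}$ in turn to $A=a_1\cdots a_h$. This carries
  $a_1$ to the right until a swap is refused. A hole is never stopped, so if
  $a_1=\circ$ we obtain $a_2\cdots a_h\circ$.

  If $a_1=\bullet$, this ball passes the first $i$ holes with probability
  $q_0\cdots q_{i-1}=y_i$. So for $i<k$ it is stopped by the $(i+1)$-th hole
  with probability $y_i-y_{i+1}=x_i$, and that hole is then carried to the end:
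  \begin{equation*}
    A={\bullet}U{\circ}V\ \longrightarrow\ U{\bullet}{\circ}V\
    \longrightarrow\ U{\bullet}V{\circ}=T_i(a_2\cdots a_h\circ).
  \end{equation*}
  With the remaining probability $y_k=x_k$ the ball is never stopped, and we
  obtain $a_2\cdots a_h\bullet=T_k(a_2\cdots a_h\circ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The two lemmas give $wP=wM_1\cdots M_{h-1}=w$, and
  Proposition~\ref{prop:unique} gives uniqueness.
\end{proof}

\begin{exmp}
  Take $h=3$ and $k=1$, so that $q_0=x_1$. With the states in the order
  $({\bullet}{\bullet}{\circ},\ {\bullet}{\circ}{\bullet},\
  {\circ}{\bullet}{\bullet})$, Lemma~\ref{lem:scan} reads
  \begin{equation}
    \begin{pmatrix} x_0&x_1&0\\ x_0&0&x_1\\ 1&0&0 \end{pmatrix}
    =
    \begin{pmatrix} 1&0&0\\ 0&x_0&x_1\\ 0&1&0 \end{pmatrix}
    \begin{pmatrix} x_0&x_1&0\\ 1&0&0\\ 0&0&1 \end{pmatrix},
  \end{equation}
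  and each of the two factors fixes the row vector $w=(1,x_1,x_1^2)$.
\end{exmp}

\begin{rem}
  The swaps explain the shape of \eqref{eq:w}. Starting from
  $\bullet^\ell\circ^k$, detailed balance requires a factor $q_j$ whenever a
  ball passes the $(j+1)$-th hole. A ball with $E$ holes on its left has
  therefore collected $q_0\cdots q_{E-1}=y_E$.
\end{rem}

\begin{rem}
  \label{rem:x0}
  The identity $wP=w$ holds for every probability vector $(x_0,\ldots,x_k)$.
  The hypothesis $x_0>0$ is used only for uniqueness.
\end{rem}

\section{Extensions to other juggling models}
\label{sec:ext}

The invariant measures in this section are known, and only the proofs are new.
We establish invariance in each case, and do not discuss uniqueness.

\subsection{Unbounded heights}

In the model of \cite[Section 3.1]{ABCN}, the states are the infinite words
$a_1a_2\cdots$ with exactly $\ell$ balls, and $(x_i)_{i\geq0}$ is a probability
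distribution on the nonnegative integers. The chain deletes the first letter
and, if this was a ball, applies $T_i$ with probability $x_i$. We put
$y_j=\sum_{i\geq j}x_i$ and define $w$, $q_j$ and $M_s$ as before.

\begin{thm}
  The measure $w$ is invariant for the chain with unbounded heights.
\end{thm}

\begin{proof}
  Lemma~\ref{lem:balance} holds unchanged. Apply $M_1,M_2,\ldots$ to a state
  $A$. The first $n$ letters are final once $M_n$ has been applied, so there is
  a limit word. A ball starting in position $1$ is stopped almost surely, since
  $y_i\to0$, and the proof of Lemma~\ref{lem:scan} shows that the limit word
  has law $P_{A,\cdot}$.

  Now fix a state $B$, and choose $n$ so that all its balls lie in the first
  $n$ positions. A word with $\ell$ balls equals $B$ if and only if it has the
  same first $n$ letters. Hence $P_{A,B}=(M_1\cdots M_n)_{A,B}$ for every $A$,
  which gives $(wP)(B)=w(B)$.
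\end{proof}

\subsection{A fluctuating number of balls}

The add-drop and annihilation models of \cite[Section 4]{ABCN} can be treated
together. Take nonnegative numbers $z_1,\ldots,z_h$ and $c_0,\ldots,c_{h-1}$,
write $Y_m=z_1+\cdots+z_m$, and assume that $c_r+Y_{r+1}>0$ for all $r$. The
states are all the words of length $h$. If $C=a_2\cdots a_h$ has $r$ holes, the
chain moves from $a_1C$ to $C\circ$ with probability $c_r/(c_r+Y_{r+1})$. For
$1\leq i\leq r+1$, it moves with probability $z_i/(c_r+Y_{r+1})$ to the word
obtained by filling the $i$-th hole of $C\circ$, counted from the right.

The add-drop model is the case where $c_r$ is a constant. The annihilation
model is the case $c_r=1-Y_{r+1}$. Let $\psi_i(B)$ be the number of holes of
$B$ to the right of position $i$.

\begin{thm}
  This chain leaves invariant the measure given, for $B$ with $k$ holes, by
  \begin{equation}
    W(B)=c_0\cdots c_{k-1}\prod_{i:\,b_i=\bullet}Y_{\psi_i(B)+1}.
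  \end{equation}
\end{thm}

\begin{proof}
  By continuity we may assume that $z_1>0$. We split a step into two stages.
  First, we redraw the first letter as $\circ$ or $\bullet$ with odds
  $c_r:Y_{r+1}$. This preserves $W$, because
  \begin{equation}
    \label{eq:odds}
    W({\circ}C)=c_rW(C),\qquad W({\bullet}C)=Y_{r+1}W(C).
  \end{equation}
  Second, if the word now has $k<h$ holes, we perform a step of the MJMC with
  $x_j=z_{k+1-j}/Y_{k+1}$; the word $\circ^h$ is left alone. For these
  parameters $y_{E_i(B)}=Y_{\psi_i(B)+1}/Y_{k+1}$, so $W$ is a multiple of $w$
  on $\St_{h,k}$. By Remark~\ref{rem:x0}, this stage also preserves $W$.
  Together, the two stages fill the $i$-th hole of $C\circ$ from the right with
  probability $\frac{Y_{r+1}}{c_r+Y_{r+1}}\cdot\frac{z_i}{Y_{r+1}}$, and
  otherwise produce $C\circ$, as required.
\end{proof}

In the annihilation model $c_r+Y_{r+1}=1$, so \eqref{eq:odds} and induction on
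the length also show that $W$ has total mass $1$.

\subsection{Several species of balls}

In the model of \cite[Section 2]{ABCLN}, the states are the rearrangements of a
word of length $h$ over an ordered alphabet. Take $z_1>0$ and
$z_2,z_3,\ldots\geq0$, and again write $Y_m=z_1+\cdots+z_m$, with $Y_0=0$. The
\emph{destinations} of a letter are the positions on its right that hold a
larger letter, together with an extra position $h+1$. A step begins by throwing
the first letter. A thrown letter with $m$ destinations lands on the $i$-th of
them from the right with probability $z_i/Y_m$, and the letter that it
displaces is thrown in turn. Once position $h+1$ is filled, the word is shifted
one place to the left.

\begin{thm}
  Let $m_s(B)$ be the number of destinations of the letter in position $s$ of
  $B$. Then $\prod_{s=1}^hY_{m_s(B)}$ is an invariant measure of the
  multispecies chain.
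\end{thm}

\begin{proof}
  Let $M_s$ swap the letters $\alpha,\beta$ in positions $s,s+1$, except that
  if $\alpha<\beta$ and $\alpha$ has $m$ destinations, the swap is accepted
  only with probability $Y_{m-1}/Y_m$. Such a swap changes just one factor of
  the weight, namely that of $\alpha$, from $Y_m$ to $Y_{m-1}$. So $M_s$
  satisfies detailed balance.

  Under $M_1,\ldots,M_{h-1}$, a letter that starts being carried with $m$
  destinations passes the larger letters with successive probabilities
  $Y_{m-1}/Y_m$, $Y_{m-2}/Y_{m-1}$, and so on. It therefore comes to rest just
  before its $i$-th destination from the right with probability
  $(Y_i-Y_{i-1})/Y_m=z_i/Y_m$. The letters that it has passed have moved one
  place to the left, and the letter that stopped it, if any, is carried next.
  Thus $M_1\cdots M_{h-1}$ is one step of the multispecies chain.
\end{proof}

\section{Conclusion and discussion}
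\label{sec:conclusion}

Lemmas~\ref{lem:balance} and~\ref{lem:scan} say more than
Theorem~\ref{thm:main}. Since each move preserves $\pi$, so does any product of
the moves, and in particular any partial pass $M_s\cdots M_t$. This is the
forward analogue of the ``partial mixing'' noticed in \cite[Remark 4.10]{AL}.
Moreover, detailed balance gives
$\pi(A)P_{A,B}=\pi(B)(M_{h-1}\cdots M_1)_{B,A}$, so the time reversal of the
stationary MJMC is the same pass made from right to left.

When all the $q_j$ are equal, the moves $M_s$ are the two-letter versions of
those in \cite{DR}, where Hecke algebras are used to obtain rates of
convergence for certain scans. It is natural to ask whether the factorization
of $P$ also leads to good bounds on the mixing time of the MJMC for general
$x_0,\ldots,x_k$.

\begin{thebibliography}{99}

\bibitem{ABCLN}
A.~Ayyer, J.~Bouttier, S.~Corteel, S.~Linusson and F.~Nunzi,
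\emph{Bumping sequences and multispecies juggling},
Adv. in Appl. Math. \textbf{98} (2018), 100--126. arXiv:1504.02688.

\bibitem{ABCN}
A.~Ayyer, J.~Bouttier, S.~Corteel and F.~Nunzi,
\emph{Multivariate juggling probabilities},
Electron. J. Probab. \textbf{20} (2015), 1--29. arXiv:1402.3752.

\bibitem{AL}
A.~Ayyer and S.~Linusson,
\emph{Reverse juggling processes}, arXiv:1706.03956.

\bibitem{Bufetov}
A.~Bufetov,
\emph{Interacting particle systems and random walks on Hecke algebras},
arXiv:2003.02730.

\bibitem{BEGW}
J.~Buhler, D.~Eisenbud, R.~Graham and C.~Wright,
\emph{Juggling drops and descents},
Amer. Math. Monthly \textbf{101} (1994), 507--519.

\bibitem{DR}
P.~Diaconis and A.~Ram,
\emph{Analysis of systematic scan Metropolis algorithms using Iwahori--Hecke
algebra techniques},
Michigan Math. J. \textbf{48} (2000), 157--190. arXiv:math/0401318.

\bibitem{ELV}
A.~Engstr\"om, L.~Leskel\"a and H.~Varpanen,
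\emph{Geometric juggling with $q$-analogues}, arXiv:1310.2725.

\bibitem{Knutson}
A.~Knutson,
\emph{Randomly juggling backwards}, arXiv:1601.06391.

\bibitem{LV}
L.~Leskel\"a and H.~Varpanen,
\emph{Juggler's exclusion process},
J. Appl. Probab. \textbf{49} (2012), 266--279.

\bibitem{Metropolis}
N.~Metropolis, A.~W. Rosenbluth, M.~N. Rosenbluth, A.~H. Teller and E.~Teller,
\emph{Equation of state calculations by fast computing machines},
J. Chem. Phys. \textbf{21} (1953), 1087--1092.

\bibitem{Warrington}
G.~S. Warrington,
\emph{Juggling probabilities},
Amer. Math. Monthly \textbf{112} (2005), 105--118.

\end{thebibliography}

\end{document}
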